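\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\bx}{\hfill$\Box$\medskip}
\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\poly}{\mathrm{poly}}

\begin{document}
\begin{center}
{\LARGE Quasirandom permutations and the top rows\\[4pt] of Young tableaux}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Call a random permutation of $n$ letters $t$-quasirandom if any $t$ of the letters appear in each of their $t!$ orders with equal probability. This fixes the distribution of the entries $1,\dots,t$ of its Young tableau. We show that it fixes far more. Once $t$ exceeds $\sqrt n$ by a power of $\log n$, the lengths of the top rows have the Plancherel distribution, up to an error in total variation smaller than any power of $n$. In particular, \textit{the Baik--Deift--Johansson theorem holds for every such random permutation}.

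It follows that for fixed $i$ the distribution of the $(i,j)$ entry, which has size about $j^2/4$, is asymptotically determined by the orders of $j^{1+o(1)}$ letters at a time. We also show that $t$ must grow like a power of $n$.
\end{abstract}

\section{Main results}

We regard a permutation $\sigma$ of $[n]=\{1,\dots,n\}$ as a word. Its Robinson--Schensted insertion tableau is $T(\sigma)$, with row lengths $\lambda_1\ge\lambda_2\ge\cdots$. Thus $\lambda_1$ is the length of a longest increasing subsequence, and for uniform $\sigma$ the shape has the Plancherel distribution $(f^\lambda)^2/n!$.

A random permutation is \textit{$t$-quasirandom} if each sequence of $t$ distinct letters occurs in it as a subsequence with probability $1/t!$. The same then holds for shorter sequences. This is the exact form of the quasirandomness of McKay, Morse and Wilf \cite{mmw}, and it is also called $t$-rankwise independence \cite{itt}.

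\begin{theorem}\label{th:main}
There is an absolute constant $C$ with the following property. Let $k\ge\max(2,\log n)$ be an integer, let $k^C\sqrt n\le t\le n$, and let $\sigma$ be any $t$-quasirandom permutation of $[n]$. Then the distribution of
\[(\lambda_1(\sigma),\dots,\lambda_k(\sigma))\]
is within $e^{-k}$, in total variation, of its distribution under the Plancherel measure. The same is true of the first $k$ columns.
\end{theorem}

Let $\xi_1>\xi_2>\cdots$ be the points of the Airy ensemble, so that $\xi_1$ has the Tracy--Widom distribution. Under the Plancherel measure the variables $n^{-1/6}(\lambda_i-2\sqrt n)$ converge jointly in distribution to the $\xi_i$ \cite{bdj,boo,jo,ok}. Taking $k=\lceil\log n\rceil$ gives the first of two corollaries.

\begin{corollary}\label{cor:airy}
Let $\sigma_n$ be a $t_n$-quasirandom permutation of $[n]$, where $t_n\ge\sqrt n\,(\log n)^{C+1}$. Then for every fixed $i$,
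\[n^{-1/6}\bigl(\lambda_1(\sigma_n)-2\sqrt n,\ \dots,\ \lambda_i(\sigma_n)-2\sqrt n\bigr)\longrightarrow(\xi_1,\dots,\xi_i)\]
in distribution.
\end{corollary}

The second concerns the entries. It is observed in \cite{mmw} that the subtableau on $[m]$ depends only on the order of the letters $1,\dots,m$. So $t$-quasirandomness controls the $t$ smallest entries, and these extend about $2\sqrt t$ cells along the top rows. We can go nearly $t$ cells. Put $T_{i,j}=\infty$ if the cell $(i,j)$ is absent from $T$.

\begin{corollary}\label{cor:entry}
Fix $i$. Let $\sigma$ be a $t$-quasirandom permutation of $[n]$ and let $\pi$ be a uniform one. As $t\to\infty$, the total variation distance between $T_{i,j}(\sigma)$ and $T_{i,j}(\pi)$ tends to $0$, uniformly in $\sigma$, in $n\ge t$ and in $j\le t/(\log t)^{2C+1}$.
\end{corollary}

In section \ref{sec:app} we prove Corollary \ref{cor:entry} and give these applications.
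\begin{enumerate}
\item The $(i,j)$ entry has an explicit limit law as $j\to\infty$.
\item The values modulo 1 of a random polynomial of degree $\sqrt n\,(\log n)^{C+1}$ have Tracy--Widom increasing subsequences.
\item So do the rows of every perfect sequence covering array of that strength.
\end{enumerate}

In the other direction, quasirandomness of bounded order, or even of a small polynomial order, does not determine the size of the first row.

\begin{theorem}\label{th:lower}
\textup{(a)} If $t\le n^{1/100}$, there are $t$-quasirandom permutations of $[n]$ for which $\Prob(\lambda_1\ge n^{0.51})\to1$ as $n\to\infty$.

\textup{(b)} If $t\le n^{1/4}/4$, there is a $t$-quasirandom permutation of $[n]$ for which the distribution of $\lambda_1$ is at total variation distance at least $n^{-3/2}$ from its Plancherel distribution.
\end{theorem}

Thus the least order that forces agreement to within every power of $n$ lies between $n^{1/4}/4$ and $n^{1/2+o(1)}$. We have not determined its exponent. Note also that our hypothesis is exact, so it does not cover the involutions of \cite{mmw}, which are quasirandom only in the limit.

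The Tracy--Widom theorems that we know for non-uniform permutations rely on a particular distribution or on a symmetry. An example is Kammoun's theorem \cite{ka} for conjugation-invariant permutations with $o(n^{1/6})$ cycles. We know of none under limited independence. For Boolean functions of $t$-wise independent bits the corresponding question is studied in \cite{bgp}, and Bazzi \cite{ba} proved that $t=O(\log^2m)$ suffices for a disjunction of $m$ conjunctions. For the event $\lambda_1\ge2\sqrt n$ we would have $\log m\approx\sqrt n\log n$, and that bound exceeds $n$. Moreover, our hypothesis supplies no independent bits, only relative orders.

From \cite{ba}, and from Razborov's proof \cite{ra} of it, we take the idea of approximating an event by a polynomial that vanishes off the event. We combine it with halving in the manner of Savitch \cite{sa}, and with a way of cutting a permutation into independent pieces that uses relative orders only.

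\section{Proof of Theorem \ref{th:main}}

We use absolute constants $C_1,C_2,C$, each large in terms of the preceding ones. The hypotheses force $n\ge k^{2C}$, and hence $k\ge2C\log2$, so we may assume that $k$ is large. We write $\poly(k)$ for a quantity bounded by a power of $k$ whose exponent does not depend on $C$. Put $Q=n^2$ and $r=k^{C_2}$. Choose powers of two $G$ and $H$, and define $\Lambda$ and $B$, so that
\[k^{C_1}\le\Lambda=n/G^2<4k^{C_1},\qquad 12\Lambda\le H<24\Lambda,\qquad B=GH.\]
Then $B\le\poly(k)\sqrt n$, and $Br\le n$.

\subsection{Independent segments}

A \textit{segment} is the following random word. Let $\tau$ be the average of $r$ independent exponential variables of mean 1. Given $\tau$, write down a Poisson number of letters, with mean $\tau n/B$, whose \textit{values} are independent and uniform in $[Q]$. We have
\begin{equation}\label{eq:gamma}
\E\tau^j\le2^j\quad(j\le r),\qquad\Prob(|\tau-1|>\gamma)\le2e^{-r\gamma^2/4}\quad(0<\gamma\le1),
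\end{equation}
and the same bounds hold for an average of independent copies of $\tau$. Let $\nu$ be the distribution of $B$ independent segments $X_1,\dots,X_B$. We group these into $G$ \textit{blocks} of $H$ consecutive segments. Through section \ref{sec:prog}, $\E$ and the $L^2$ norm $\|\cdot\|$ refer to $\nu$ unless we say otherwise.

Let $\cE$ be the event that the concatenation $X_1\cdots X_B$ has exactly $n$ letters and that their values are distinct. The average of the $B$ variables $\tau$ lies in $[1,1+1/n]$ with probability at least a constant times $1/n$. In that case the length is $n$ with probability at least a constant times $n^{-1/2}$, and $n$ values are distinct with probability at least $1/2$. Hence
\begin{equation}\label{eq:E}
\nu(\cE)\ge n^{-2}.
\end{equation}

Given $\cE$, the set of values, the list of segment lengths, and the permutation of $[n]$ that is order-isomorphic to the concatenation are independent, and the permutation is uniform. Let $\mu$ be the measure obtained from $\nu$ by replacing this uniform permutation with an independent copy of $\sigma$. Off $\cE$ we put $\mu=\nu$.

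Consider the functions of $(X_1,\dots,X_B)$ that depend only on the subwords of the segments formed by some fixed set of at most $d$ values. A function has \textit{degree at most $d$} if it is a pointwise limit of linear combinations of these. Since the sample space is countable, this class is closed under pointwise limits, and so under $L^2$ limits. Degrees add under multiplication.

\begin{lemma}\label{lem:transfer}
If $\Phi$ is integrable and has degree at most $t-Br$, then $\E_\mu\Phi=\E_\nu\Phi$.
\end{lemma}

\pf The measures differ only on the finite set $\cE$. So we may condition on $\cE$ and assume that $\Phi$ depends only on the subwords formed by $d\le t-Br$ fixed values.

The length of a segment is a sum of $r$ independent, identically distributed geometric variables. Given their total $n$, the $Br$ geometric variables form a uniform weak composition of $n$. The segments may therefore be produced by interleaving $Br-1$ bars uniformly with the $n$ letters and cutting at every $r$th bar.

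Choose a uniform weak composition $(c_1,\dots,c_n,c_*)$ of $Br-1$. Put $c_a$ bars immediately before the letter $a$, wherever it is, and $c_*$ bars at the end. Whatever the permutation, this is a uniform interleaving. Now fix the composition and the set of values. Then $\Phi$ is determined by the relative order of the letters that carry the $d$ given values and the letters $a$ with $c_a>0$. There are at most $t$ of these letters, so their order is uniform under both measures. \bx

\subsection{Programs}

A word is \textit{narrow} if its values differ by at most $2Q/G$. An \textit{elementary event of width $w$} says that a segment contains each of a list of narrow words as a subsequence, where these words have total length at most $w$. There are at most $(2Q)^{w+1}$ such events, and their indicators have degree at most $w$. A \textit{local event of width $w$} is any union of them. The intersection of two local events of width $w$ is a local event of width $2w$.

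A \textit{program of size $M$ and width $w$}, on a run of consecutive segments, has a layer of at most $M$ vertices before the first segment and after each segment. The first and last layers are single vertices. Each pair of vertices in consecutive layers is labeled with a local event of width $w$, possibly empty, for the segment between them. The program \textit{accepts} if there is a path from the first layer to the last all of whose events occur.

An increasing subsequence of $X_1\cdots X_B$ is \textit{tame} if its part in each segment is narrow and has at most $3\sqrt\Lambda$ letters. The theorem rests on two propositions, which are proved in the next two sections.

\begin{proposition}\label{pr:tame}
There is an event $\cB$ with $\mu(\cB),\nu(\cB)\le e^{-k^3}$ such that the following holds on $\cE\setminus\cB$. For every $j\le k$, any $j$ disjoint increasing subsequences of greatest total length are tame.
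\end{proposition}

\begin{proposition}\label{pr:prog}
If $A$ is the event accepted by a program of size $M$ and width $w$ on $X_1,\dots,X_B$, where $w,\log M\le k^{C_1+5}$, then $|\mu(A)-\nu(A)|\le e^{-k^3}$.
\end{proposition}

Granting these, we finish the proof. By Greene's theorem \cite{gr}, $L_j=\lambda_1+\dots+\lambda_j$ is the greatest total length of $j$ disjoint increasing subsequences. Fix $a_1,\dots,a_k\in\{0,\dots,n+1\}$. Let $A$ be the event that for each $j\le k$ there are $j$ tame increasing subsequences, of total length at least $a_j$, no two of which use the same value in the same segment.

This involves $K=k(k+1)/2$ subsequences. A program for $A$ remembers the last value used by each of them, and for each $j$ the total length so far, truncated at $a_j$. In the last layer the vertices at which all the totals have been reached are merged, and the others are discarded. The size is at most $(Q+1)^K(n+2)^k$ and the width is at most $3K\sqrt\Lambda$, so Proposition \ref{pr:prog} applies.

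On $\cE\setminus\cB$ the event $A$ coincides with $\{L_j\ge a_j\text{ for all }j\le k\}$. As $\mu=\nu$ off $\cE$, the two propositions and (\ref{eq:E}) show that the probabilities of the latter event for $\sigma$ and for a uniform permutation differ by at most $3n^2e^{-k^3}$. The vector $(L_1,\dots,L_k)$ has at most $(n+1)^k$ values, and the probability of each is an alternating sum of $2^k$ such probabilities. The total variation distance is therefore at most
\[3n^2(2n+2)^ke^{-k^3}\le e^{-k}.\]
Reversing $\sigma$ preserves $t$-quasirandomness and transposes the shape, which gives the statement about columns. \bx

\section{Longest subsequences are tame}

We first note that a function of a short subword is nearly of low degree.

\begin{lemma}\label{lem:short}
Let $Y$ be the subword of one segment, or of one block, formed by a given set of values. Suppose that its expected length is at most $m$, where $m\ge1$, and let $2000m\le d\le r/2$. If $g$ is a function of $Y$ with $|g|\le1$, then there are functions $g'$ and $\Psi$ of degree at most $d$ such that $|g-g'|\le\Psi$ and $\|\Psi\|\le e^{-d}$.
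\end{lemma}

\pf By M\"obius inversion, $g(Y)=\sum_S\Delta(S)$, where $S$ runs over the subsequences of $Y$ and $|\Delta(S)|\le2^{|S|}$. Let $g'$ be the sum of the terms with $|S|<d$, and let $\Psi=3^d\binom{|Y|}d$. Grouping subsequences by their sets of values shows that both have degree at most $d$. If $|Y|<d$ then $g=g'$. Otherwise $\binom{|Y|}j\le\binom{|Y|}d\binom dj$ for $j<d$, whence
\[|g-g'|\le1+\sum_{j<d}2^j\binom{|Y|}j\le\Psi.\]
Finally, $\binom{|Y|}d^2\le\sum_{j=d}^{2d}3^j\binom{|Y|}j$, and $\E\binom{|Y|}j\le(2m)^j/j!$ for $j\le r$ by (\ref{eq:gamma}). So $\E\Psi^2\le9^d\sum_{j\ge d}(6em/d)^j\le e^{-2d}$. \bx

Let $L(a)$ be the length of a longest increasing chain among a Poisson number, of mean $a$, of uniform points in a rectangle. For large $a$,
\begin{equation}\label{eq:conc}
\Prob\bigl(|L(a)-2\sqrt a|>a^{2/5}\bigr)\le\exp(-a^{1/5}).
\end{equation}
Indeed, for $m$ points the median $\bar m$ is $2\sqrt m+O(m^{1/6})$ by \cite{bdj}, and a deviation from it of at least $u$ has probability at most $4\exp(-u^2/(4\bar m+4u))$ by \cite{ta}. The number of points is within $a^{3/4}$ of $a$ except with probability $\exp(-\Omega(\sqrt a))$.

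\medskip

\noindent{\bf Proof of Proposition \ref{pr:tame}.}
Put $\eta=k^{-3}$ and $D=3k/\eta$. Multiply all values by $G/Q$, so that they lie in $(0,G]$ and the values of a narrow word differ by at most 2. Take a block and an interval $J\subseteq(0,G]$ of length $h$, where $\eta^2\le h\le\eta^{-2}$. Let $Y$ be the subword of the block with values in $J$. Call the pair \textit{bad} if $Y$ has distinct values and either
\begin{itemize}
\item[(i)] $Y$ has an increasing subsequence longer than $\sqrt\Lambda(2\sqrt h+\eta)$, or
\item[(ii)] $\frac12\le h\le2$, and $Y$ does not contain $D$ disjoint increasing subsequences each of length at least $\sqrt\Lambda(2\sqrt h-\eta)$.
\end{itemize}
Let $\cB$ be the event that some pair is bad.

Fix a block and a set of consecutive values, and let $\cB'$ be the event that the pair is bad for some $J$ that contains exactly those values. The lengths $h$ of these intervals agree to within $O(1/n)$. The length of $Y$ is Poisson with mean $a=\bar\tau\Lambda(h+O(1/n))$, where $\bar\tau$ is an average of copies of $\tau$. By (\ref{eq:gamma}), $|\bar\tau-1|\le\eta^3$ except with probability $e^{-k^5}$. If we give the letters sorted uniform times and spread their values uniformly, we get a Poisson set in a rectangle. When the values are distinct, its increasing chains are the increasing subsequences of $Y$.

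For large $C_1$, (\ref{eq:conc}) now excludes (i) except with probability $e^{-k^5}$. For (ii), divide the rectangle into a $q\times q$ grid with $q=100D/\eta$. Except with probability $q^2e^{-k^5}$, every small rectangle has a chain of length at least $(1-\eta/10)2\sqrt a/q$. The $D$ diagonals with offsets $0,\dots,D-1$ each contain at least $q-D$ small rectangles, and they supply the required subsequences. Thus $\nu(\cB')\le e^{-k^4}$.

The indicator of $\cB'$ is a function of $Y$. Apply Lemma \ref{lem:short} to it, with $m=2\Lambda\eta^{-2}$ and $d=\lceil2000m\rceil\ge k^4$. By Lemma \ref{lem:transfer},
\[\mu(\cB')\le\E_\mu(g'+\Psi)=\E_\nu(g'+\Psi)\le\nu(\cB')+2\|\Psi\|\le3e^{-k^4}.\]
There are at most $GQ^2\le e^{5k}$ events $\cB'$, so $\mu(\cB),\nu(\cB)\le e^{-k^3}$.

Now assume $\cE\setminus\cB$, and measure the lengths of subsequences in units of $\sqrt\Lambda$. In one block, an increasing subsequence with values in an interval of \textit{any} length $h$ has length at most
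\begin{equation}\label{eq:upper}
2\sqrt h+5\eta(1+h).
\end{equation}
For $h<\eta^2$ this follows by enlarging the interval. For $h>\eta^{-2}$ it follows by cutting the interval into pieces of lengths between $\eta^{-2}/2$ and $\eta^{-2}$.

Take $j\le k$ disjoint increasing subsequences of greatest total length. For one of them, put $x(0)=0$ and $x(G)=G$. For $0<b<G$ let $x(b)$ be its largest value in the first $b$ blocks, or 0 if it has none. On a run $I$ of $m$ blocks $b+1,\dots,b+m$, its values lie in $(x(b),x(b+m)]$. If this interval has length $h$, call $h/m$ the \textit{slope} on $I$. The slope on the run of all $G$ blocks is 1. We claim that if all $j$ slopes on $I$ lie in $[\frac12,2]$, and $m$ is even, then each slope changes by a factor within $10\sqrt\eta$ of 1 on passing to either half of $I$.

Suppose that for one subsequence the two halves receive intervals of lengths $h(1\pm y)/2$. By (\ref{eq:upper}) and concavity, its length on $I$ is at most
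\begin{equation}\label{eq:split}
\sqrt{hm}\,\bigl(\sqrt{1+y}+\sqrt{1-y}\bigr)+15\eta m\le\sqrt{hm}\,(2-y^2/4)+15\eta m.
\end{equation}
In particular, each of the $j$ subsequences has length at most $3m$ on $I$. Now cut $(x(b),x(b+m)]$ into $m$ equal intervals, one for each block of $I$ in turn. Since (ii) fails, we obtain $D$ disjoint increasing subsequences, each of length at least $2\sqrt{hm}-\eta m$. One of them meets the other $j-1$ subsequences in length at most $3km/D=\eta m$. After deleting the common letters we may substitute it for the part of our subsequence on $I$. By maximality, (\ref{eq:split}) is at least $2\sqrt{hm}-2\eta m$. Since $h\ge m/2$, this gives $y^2\le68\sqrt2\,\eta<100\eta$, as claimed.

There are $\log_2G\le k$ successive halvings, and $(1\pm10k^{-3/2})^k\in[\frac12,2]$. By induction, every slope on a single block is at most 2. So the part of each subsequence in each block is narrow, and by (\ref{eq:upper}) it has length at most 3. \bx

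\section{Programs do not detect the difference}\label{sec:prog}

We approximate first a Boolean formula, then a local event, and then a program.

\subsection{A Boolean formula}

A DNF of width $w$ is a disjunction of conjunctions of at most $w$ literals. We use H\aa stad's switching lemma \cite{ha}, in the form stated in \cite[Chapter 4]{od}. Suppose each variable of such a formula is independently left free with probability $\rho$, and is otherwise set to a fair random bit. Then the resulting function has decision tree depth at least $d$ with probability at most $(5\rho w)^d$.

The next lemma is a version of the Fourier tail bound of Linial, Mansour and Nisan \cite{lmn}. What we need is that one polynomial works for a whole range of biases.

\begin{lemma}\label{lem:dnf}
There is an absolute constant $c>0$ with the following property. Let $f$ be a DNF of width $w\ge1$ in $\zeta_1,\dots,\zeta_N\in\{0,1\}$, let $0<p\le\frac14$, and put $\gamma=c/w$. Write $f$ as a multilinear polynomial in the $\zeta_i-p$, and let $f_j$ be its homogeneous part of degree $j$. If the $\zeta_i$ are independent bits of mean $p'$, where $|p'/p-1|\le\gamma$, then for every integer $s\ge0$,
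\[\Bigl\|f-\sum_{j\le s}f_j\Bigr\|_{L^2(\zeta)}\le\frac{\sqrt2}\gamma\,(1+\gamma)^{-s}.\]
\end{lemma}

\pf Let $z$ be complex with $|z|=1+\gamma$, and put $u_i=p+z(\zeta_i-p)$. Then $f(u)=\sum_jz^jf_j(\zeta)$. Direct computation shows that $\alpha=\E u_i$ and $\beta=\E|u_i|^2$ are both $p(1+O(\gamma))$. Let $\mathcal L$ be the linear functional that sends $1,x,x',xx'$ to $1,\alpha,\bar\alpha,\beta$. Then $\E|f(u)|^2$ is obtained by applying $\mathcal L$, in each coordinate, to $f(x)f(x')$.

Put $\rho=1/(90w)$. Write $\delta_0$ and $\delta_1$ for evaluation at $x=x'=0$ and at $x=x'=1$, and define $\mathcal K$ by
\[\mathcal L=(1-2p)\,\delta_0+2p(1-\rho)\,\frac{\delta_0+\delta_1}2+2p\rho\,\mathcal K.\]
Then $\mathcal K(1)=1$, and $\mathcal K$ sends each of $x,x',xx'$ to $\frac12+O(\gamma/\rho)$. For small $c$ these numbers have modulus at most 1.

Consequently $\E|f(u)|^2$ is the expectation of $\mathcal K$ applied, in each free coordinate, to $\tilde f(x)\tilde f(x')$. Here $\tilde f$ is obtained by setting each variable to 0 with probability $1-2p$, and then restricting the others as in the switching lemma. If $\tilde f$ has decision tree depth $d$, then the absolute values of its coefficients as a polynomial in $x$ sum to at most $3^d$. Hence
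\[\E|f(u)|^2\le\sum_{d\ge0}9^d\,18^{-d}=2.\]
Averaging over the circle $|z|=1+\gamma$ gives $\sum_j(1+\gamma)^{2j}\,\E f_j^2\le2$. Now sum the norms of the $f_j$ over $j>s$. \bx

\subsection{A single segment}

\begin{lemma}\label{lem:one}
Let $w\ge1$, $\ell\ge k$ and $r\ge(w\ell)^5$. If $A$ is a local event of width $w$ for a segment $X$, then there is a function $\Phi$ of $X$, of degree at most $(w\ell)^5$, with $\|\one_A-\Phi\|\le e^{-\ell}$.
\end{lemma}

\pf Divide $[Q]$ into \textit{cells} of $\lceil2Q/G\rceil$ consecutive values, the last perhaps shorter. Given $\tau$, the numbers of letters in the cells are independent Poisson variables, with means at most $3\tau\Lambda/H\le\tau/4$. A \textit{cluster} is a maximal run of nonempty cells. A narrow subsequence lies within one cluster, so $A$ depends only on the order of the letters within each cluster.

\smallskip

\textit{Step 1: passing to bits.} For each cluster separately, draw as many independent uniform times in $[0,1]$ as it has letters, sort them, and assign them to those letters in order. Given the multiset of values, the orders within the clusters are independent and uniform, so the times of all the letters are independent and uniform. Thus, given $\tau$, the pairs (value, time) form a Poisson process on $[Q]\times[0,1]$. Reading the letters in order of time does not affect whether $A$ occurs.

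Divide $[0,1]$ into $Z=\lceil e^{6\ell}\rceil$ equal slots. Let $\zeta_{x,z}=1$ if a letter of value $x$ has its time in slot $z$, and $\zeta_{x,z}=0$ otherwise. Given $\tau$, these $QZ\le e^{9\ell}$ bits are independent, with mean $p(\tau)=1-\exp(-\tau n/(BQZ))$. Put $p=p(1)$, and note that $p(\tau)/p$ lies between 1 and $\tau$. Two letters share a slot with probability at most $2e^{-4\ell}$. If they do not, then $\one_A=f(\zeta)$, where $f$ is the DNF of width $w$ which asks that the words of some elementary event in $A$ each occur in strictly increasing slots.

Let $f_S$ be the term of $f$ that is a multiple of $\prod_{i\in S}(\zeta_i-p)$. It is an alternating sum of $2^{|S|}$ conditional expectations of $f$ under bias $p$, so $|f_S|\le2^{|S|}$. Choose an integer $s=O(w^2\ell)$, with $s\ge1$, for which the bound of Lemma \ref{lem:dnf} is at most $e^{-2\ell}$. There are at most $e^{10\ell s}$ sets with $|S|\le s$, so their terms sum to at most $e^{11\ell s}$ in absolute value. Use Lemma \ref{lem:dnf} when $|\tau-1|\le c/w$. Otherwise use this uniform bound and (\ref{eq:gamma}), noting that $r$ is much larger than $w^2\ell s$. We get
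\[\Bigl\|\one_A-\sum_{|S|\le s}f_S(\zeta)\Bigr\|\le4e^{-2\ell},\]
where the norm includes the randomness of the times.

\smallskip

\textit{Step 2: returning to words.} Let $\phi_S(X)=\E(f_S(\zeta)\mid X)$. Conditional expectation is a contraction, so
\begin{equation}\label{eq:phis}
\Bigl\|\one_A-\sum_{|S|\le s}\phi_S(X)\Bigr\|\le4e^{-2\ell}.
\end{equation}
The function $\phi_S$ is bounded by $2^s$. It depends only on the subwords of those clusters that meet the at most $s$ cells containing the values named in $S$. Let $s'=\lceil100\ell s\rceil$, and let $Y_S$ be the subword of $X$ on the cells within distance $s'$ of these cells. Then $\phi_S(X)=\phi_S(Y_S)$, unless one of at most $2s$ specified runs of $s'$ cells has no empty cell. By (\ref{eq:gamma}) that has probability at most $2s\,\E(\tau/4)^{s'}\le2s\,2^{-s'}$. Hence
\[\|\phi_S(X)-\phi_S(Y_S)\|\le e^{-13\ell s}.\]

Apply Lemma \ref{lem:short} to $2^{-s}\phi_S(Y_S)$, with $m=s(2s'+1)$ and $d=2000m$. Here $d=O(w^4\ell^3)$, so $d\le(w\ell)^5/2$. We find that $\phi_S(Y_S)$ is within $e^{-13\ell s}$ of a function of degree at most $d$. Substituting these functions in (\ref{eq:phis}) adds at most $2e^{-3\ell s}$ to the error, which is then at most $e^{-\ell}$. \bx

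\subsection{Proof of Proposition \ref{pr:prog}}

Increase $M$ if necessary so that $M\ge(2Q)^{2w+1}$. We may still assume $\log M\le k^{C_1+7}$. Put $\ell=k^{C_1+9}$ and $d=(2w\ell)^5+2w$. For large $C_2$, Lemma \ref{lem:one} applies to local events of width $2w$. Let $V$ be the Hilbert space of square integrable functions of one segment that have degree at most $d$. A \textit{dyadic run} is a run of segments obtained from $X_1,\dots,X_B$ by repeated halving. Since $\log_2B\le2k$, there are at most $2k$ halvings.

\medskip

\textit{Approximation from below.} Consider any program of size $M^2$ and width $2w$ on a dyadic run. For vertices $u,v$ at the two ends of a dyadic run $I$ inside it, let $A_{uv}$ be the event that there is a path from $u$ to $v$ all of whose events occur. Let $W_{uv}$ be the closed subspace of $\bigotimes_IV$ consisting of the functions that vanish off $A_{uv}$, and let $\Pi_{uv}$ be the orthogonal projection onto it.

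Call an event on $I$ \textit{admissible} if, whenever all segments but one are fixed, it becomes a local event of width $2w$ for the remaining segment. Admissibility is preserved by unions and by fixing segments. Every event accepted by a program of width $2w$ is admissible. We claim that if $|I|=2^j$ and $R$ is admissible, then
\begin{equation}\label{eq:claim}
\mathrm{dist}\bigl(\one_{A_{uv}\setminus R},\,W_{uv}\bigr)\le\epsilon_j=(2M^2)^{j+1}e^{-\ell}.
\end{equation}

If $j=0$, write $A_{uv}$ as a union of at most $M$ elementary events $E_1,E_2,\dots$. Then
\[\one_{A_{uv}\setminus R}=\sum_i\one_{E_i}\bigl(1-\one_{R\cup E_1\cup\dots\cup E_{i-1}}\bigr).\]
Replace the last indicator in each term by its approximation from Lemma \ref{lem:one}. The result lies in $W_{uv}$, and the error is at most $Me^{-\ell}$.

If $j>0$, order the vertices $z$ of the middle layer. Put $F_z=A_{uz}\times A_{zv}$ and $R_z=R\cup\bigcup_{z'<z}F_{z'}$. Then $R_z$ is admissible, and $\one_{A_{uv}\setminus R}$ is the sum of the functions $h_z=\one_{F_z\setminus R_z}$. When the second half of $I$ is fixed, $h_z$ is either zero or a function to which the inductive hypothesis applies. Therefore
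\[\|(\Pi_{uz}\otimes1)h_z-h_z\|\le\epsilon_{j-1},\]
and likewise for $1\otimes\Pi_{zv}$. Projections have norm at most 1, so
\[\|(\Pi_{uz}\otimes\Pi_{zv})h_z-h_z\|\le2\epsilon_{j-1}.\]
Since $W_{uz}\otimes W_{zv}\subseteq W_{uv}$, summing over $z$ proves (\ref{eq:claim}).

Put $\epsilon=\epsilon_{2k}$ and take $R=\emptyset$. If such a program, on a dyadic run $I$, accepts the event $F$, we obtain a function $g$ of degree at most $d|I|$ that vanishes off $F$ and satisfies $\|g-\one_F\|\le\epsilon$. The function $P_F=2g-g^2$ has degree at most $2d|I|$, and
\begin{equation}\label{eq:below}
P_F\le\one_F,\qquad\E P_F=\nu(F)-\E\,\one_F(1-g)^2\ge\nu(F)-\epsilon^2.
\end{equation}

\medskip

\textit{Approximation from above.} Return to the given program, of size $M$ and width $w$. For $u,v$ at the ends of a dyadic run of $2^j$ segments we construct an integrable function $U_{uv}$ of those segments, of degree at most $2^{j+1}d$, such that
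\begin{equation}\label{eq:above}
U_{uv}\ge\one_{A_{uv}},\qquad\E U_{uv}\le\nu(A_{uv})+\theta_j,\qquad\theta_j=(4M)^{j+1}\epsilon^2.
\end{equation}
By the choice of $\ell$, all the $\theta_j$ with $j\le2k$ are at most $e^{-k^3}$.

If $j=0$, write $A_{uv}=\bigcup E_i$ as before. The event $E_i'=E_i\cap\bigcup_{i'<i}E_{i'}$ is local of width $2w$. Take $U_{uv}=\sum_i(\one_{E_i}-P_{E_i'})$, and use (\ref{eq:below}).

If $j>0$, define $F_z$ as before and put $F_z'=F_z\cap\bigcup_{z'<z}F_{z'}$. This event is accepted by a program of size $M^2$ and width $2w$: run two copies of the given one together, and keep only the pairs $(z,z')$ with $z'<z$ in the middle layer. Since $\one_{A_{uv}}=\sum_z(\one_{F_z}-\one_{F_z'})$, the function
\[U_{uv}=\sum_z\bigl(U_{uz}U_{zv}-P_{F_z'}\bigr)\]
is at least $\one_{A_{uv}}$. By the independence of the two halves, its mean exceeds $\nu(A_{uv})$ by at most $M(3\theta_{j-1}+\epsilon^2)\le\theta_j$. This proves (\ref{eq:above}).

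We now have functions $P\le\one_A\le U$ of degree at most $2dB$ whose means under $\nu$ are within $e^{-k^3}$ of $\nu(A)$. Since $2dB+Br\le\poly(k)\sqrt n\le t$, Lemma \ref{lem:transfer} shows that they have the same means under $\mu$. The proposition follows. \bx

\section{Applications}\label{sec:app}

\subsection{The entry in a given cell}

We prove Corollary \ref{cor:entry}. The subword of $\sigma$ on $[m]$ is uniform if $m\le t$, and is $t$-quasirandom if $m>t$. Its tableau is the subtableau of $T(\sigma)$ on $[m]$. So $T_{i,j}\le m$ if and only if the $i$th row of that tableau has length at least $j$.

Put $k=\lceil\log^2t\rceil$ and $m_0=\min(n,\lfloor t^2/k^{2C}\rfloor)$. By Theorem \ref{th:main}, for each $m\le m_0$ the probabilities of $T_{i,j}\le m$ for $\sigma$ and for $\pi$ differ by at most $e^{-k}$. Also $m_0e^{-k}\to0$. If $m_0=n$ we are done. Otherwise $j\le\sqrt{m_0}$ for large $t$, and $\Prob(T_{i,j}(\pi)>m_0)\to0$, because the $i$th row of a Plancherel diagram with $m_0$ cells has length asymptotic to $2\sqrt{m_0}$. \bx

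If $m=j^2/4-x(j/2)^{4/3}+O(1)$ with $x$ fixed, then $j=2\sqrt m+(x+o(1))m^{1/6}$. Therefore, when $j\to\infty$ with $j\le t/(\log t)^{2C+1}$ and $n\ge j^2$,
\[\frac{j^2/4-T_{i,j}(\sigma)}{(j/2)^{4/3}}\longrightarrow\xi_i\]
in distribution.

\subsection{Polynomials modulo 1}

Let $\alpha_0,\dots,\alpha_{t-1}$ be independent and uniform in $[0,1]$, where $t\ge2$, and let $y_a$ be the fractional part of $\alpha_0+\alpha_1a+\dots+\alpha_{t-1}a^{t-1}$. A nonsingular integer matrix preserves the uniform measure on the torus. Applying this to Vandermonde matrices, we see that any $t$ of the $y_a$ are independent and uniform. Listing the letters $a\in[n]$ in increasing order of $y_a$ therefore gives a $t$-quasirandom permutation, whose increasing subsequences correspond to those of $y_1,\dots,y_n$.

So if $t\ge\sqrt n\,(\log n)^{C+1}$, the length of a longest increasing subsequence of $y_1,\dots,y_n$, centered at $2\sqrt n$ and divided by $n^{1/6}$, has the Tracy--Widom limit.

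\subsection{Small families of permutations}

A \textit{perfect sequence covering array} of strength $t$ is a list of permutations in which every sequence of $t$ distinct letters occurs equally often as a subsequence \cite{yu}. A uniformly chosen row is $t$-quasirandom. Hence Corollary \ref{cor:airy} applies to every such array of strength at least $\sqrt n\,(\log n)^{C+1}$.

Harvey and Sahami \cite{hs} construct these arrays with $n^{O(t)}$ rows. Theorem \ref{th:main} thus applies to distributions supported on only $\exp(n^{1/2+o(1)})$ of the $n!$ permutations.

\section{The order must be a power of $n$}

In this section we prove Theorem \ref{th:lower}. We generate permutations by choosing independent numbers $y_1,\dots,y_n\in[0,1]$, almost surely distinct, and listing the letters $a$ in increasing order of $y_a$. Here $\E$ and all norms refer to uniform $y_a$.

\begin{lemma}\label{lem:markov}
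Let $P$ be a polynomial of total degree at most $t$ on a convex body $K\subset\mathbb R^j$. Then $\max_K|P|$ is at most $2(4t^2)^j$ times the average of $|P|$ on $K$. Moreover, for any point $x$ of a closed interval $J$, some probability measure on $J$ has an atom of mass $1/(8t^2)$ at $x$, has no other atom, and has the same moments up to order $t$ as the uniform distribution on $J$.
\end{lemma}

\pf Let $|P|$ attain its maximum at $x_0$. Apply Markov's inequality for the derivative of a polynomial along the line segments from $x_0$ to the other points of $K$. It shows that $|P|\ge|P(x_0)|/2$ on $x_0+(K-x_0)/(4t^2)$, which gives the first statement.

By the case $j=1$ and the Hahn--Banach theorem, there is a function $\psi$ with $|\psi|\le8t^2$ such that $P(x)$ is the average of $\psi P$ on $J$ for every $P$ of degree at most $t$. Give the uniform distribution the weight $1-\psi/(8t^2)$, and add the atom. \bx

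\noindent{\bf Proof of (b).}
Let $y_1$ have the distribution of Lemma \ref{lem:markov}, with $J=[0,1]$ and $x=0$, and let the other $y_a$ be uniform. Given $y_1$, the probability of any order of any $t$ letters is a polynomial in $y_1$ of degree less than $t$. So the permutation is $t$-quasirandom.

Let $e_n$ be the Plancherel mean of $\lambda_1$. The letter 1 comes first whenever $y_1=0$, so the mean of $\lambda_1$ for our permutation is at least $e_{n-1}+1/(8t^2)\ge e_{n-1}+2/\sqrt n$. But $e_n\le e_{n-1}+1/\sqrt n$ \cite{vk}. The means therefore differ by at least $n^{-1/2}$, and $\lambda_1\le n$. \bx

\noindent{\bf Proof of (a).}
We plant an increasing subsequence and then use duality, as is done for bits in \cite{oz}. Let $A=\{\lambda_1\ge n^{0.51}\}$. By linear programming duality, the greatest probability of $A$ for a $t$-quasirandom permutation is the least value of $\E U$, where $U\ge\one_A$ and $U$ is a sum of functions each depending on the order of at most $t$ letters. Fix such a $U$. We must show that $\E U\ge1-o(1)$, uniformly in $U$.

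For $S\subseteq[n]$ put $U_S=\sum_{S'\subseteq S}(-1)^{|S\setminus S'|}\E(U\mid y_a,\ a\in S')$, and put $U_j=\sum_{|S|=j}U_S$. Then $U=\sum_{j\le t}U_j$, the $U_S$ are orthogonal, and $U_S$ integrates to zero in each of its variables. If $|S|=j\ge1$, then $U_S$ is a polynomial of total degree at most $t$ on each of the $j!$ open simplices on which the order of its variables is fixed. By Lemma \ref{lem:markov},
\begin{equation}\label{eq:sup}
\sup|U_S|\le2(4t^2)^j\,j!\,\|U_S\|_1\le(8t^3)^j\|U_S\|_2.
\end{equation}

We next bound $\|U_j\|_2$. Let $y'$ be an independent copy of $y$. Let $D_S$ be the alternating sum of $U_S$ over the $2^j$ ways of replacing some of its variables $y_a$ by $y'_a$, so that $\E(D_S\mid y)=U_S$. Exchanging $y_a$ with $y'_a$ negates exactly those $D_S$ with $a\in S$. Hence $\sum_{|S|=j}D_S$ has the same distribution as $\sum_{|S|=j}D_S\prod_{a\in S}\varepsilon_a$, where the $\varepsilon_a$ are independent random signs. Bonami's inequality \cite[Chapter 9]{od} says that for $q\ge2$, the $L^q$ norm of a polynomial of degree $j$ in such signs is at most $(q-1)^{j/2}$ times its $L^2$ norm. With (\ref{eq:sup}) this gives
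\[\|U_j\|_q\le(16t^3\sqrt q)^j\|U_j\|_2.\]
The case $q=4$ gives $\|U\|_4\le e^{O(t^2)}\|U\|_2$, and then $\|U\|_2\le e^{O(t^2)}\|U\|_1$ by H\"older's inequality. Now take $q=4t^2$, with conjugate exponent $q'$. Since $U\ge0$,
\[\|U\|_{q'}\le\|U\|_1^{1-2/q}\|U\|_2^{2/q}=O(\E U).\]
From $\|U_j\|_2^2=\E(UU_j)\le\|U\|_{q'}\|U_j\|_q$ we conclude that
\begin{equation}\label{eq:level}
\|U_j\|_2\le O(1)\,(32t^4)^j\,\E U.
\end{equation}

Put $\theta=n^{-0.46}$. For each $a\ge n\theta$, alter the distribution of $y_a$ within $J_a=[a/n-\theta,a/n]$ as in Lemma \ref{lem:markov}, with the atom at $a/n$. This adds to Lebesgue measure a signed measure $g_a$ on $J_a$, of total variation at most $2\theta$, that annihilates polynomials of degree at most $t$. Write $\E^*$ for expectation under the altered distribution. The letters with $y_a=a/n$ form an increasing subsequence. Their number is binomial, with mean at least $n^{0.52}/9$. Hence
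\[\E^*U\ge\E^*\one_A=1-o(1).\]

For nonempty $S$ we have $\E^*U_S=\int U_S\prod_{a\in S}dg_a$, where $g_a=0$ for unaltered letters. This vanishes if some $J_a$ is disjoint from the other intervals indexed by $S$, since $U_S$ is then a polynomial in $y_a$ on $J_a$. Any remaining set of size $j$ splits into at most $j/2$ runs in which consecutive letters differ by at most $n\theta$. So there are at most $2^jn^{j/2}(n\theta)^{j/2}$ such sets. By (\ref{eq:sup}), the Cauchy--Schwarz inequality and (\ref{eq:level}),
\[|\E^*U-\E U|\le\sum_{j=1}^t(16t^3\theta)^j(4n^2\theta)^{j/4}\|U_j\|_2\le O(\E U)\sum_{j\ge1}\bigl(800\,t^7n^{1/2}\theta^{5/4}\bigr)^j.\]
As $t^7n^{1/2}\theta^{5/4}\le n^{-0.005}$, the right side is $o(\E U)$. Therefore $\E U\ge1-o(1)$. \bx

\end{document}
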